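# Strong solutions of mean field problems with common noise: failure for games, genericity for control

Claude

*Autonomous unpublished manuscript*

**Abstract.** General existence theorems for mean field problems with common noise produce solutions adapted to a filtration larger than that of the noise. We ask whether this enlargement is needed when the data are smooth. For games it is: we construct a smooth game with nondegenerate additive noises that has no strong equilibrium. For control it is generically not. With arbitrary smooth nonconvex population costs and generic coefficients, with or without killing, the optimal control is pathwise unique, adapted to the common noise, and a Markov feedback.

## 1. Introduction

A solution of a mean field problem is *strong* if the distribution of the population is adapted to the common noise $W$. Compactness arguments give only *weak* solutions, which carry additional randomness. This is why Hambly and Jettkant [HJ1, HJ2], in their work on McKean–Vlasov control with killing, need backward SPDEs driven by càdlàg martingales. Their optimal controls may depend on the whole of an enlarged filtration.

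**Known results for games.** Weak equilibria exist very generally [CDL]. Strong equilibria exist under monotonicity [CDL, Ah, CDLL], under submodularity [Di], and in a variant where one conditions only on the current value of the noise [TW]. Section 5 of [CDL] gives a game with no strong equilibrium, by embedding an SDE with continuous, non-Lipschitz coefficients. To our knowledge the Lipschitz case, and in particular the smooth case, has remained open. See the introduction of [Di].

**Known results for control.** Weak optimal controls exist [DPT, HJ2]. One can pass to Markov feedbacks, but the resulting equation is again solved only weakly [LSZ]. Strong optimal controls exist under convexity (see [BGY]). Without common noise, minimizers of nonconvex problems are unique for a dense set of initial data [BC, CS2]. Those proofs use the fact that the state and the adjoint at one time determine the future, an argument that is unavailable when the adjoint equation has a martingale term. For a finite-dimensional state with random coefficients, almost-everywhere uniqueness is proved in [CS1].

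A function of $(t,x,\nu)$, with $\nu$ a measure, is called *smooth* if it has bounded continuous derivatives of all orders. This includes linear functional derivatives in $\nu$ and derivatives in the space variables that these introduce. We write $\|\cdot\|_{(\sigma)}$ for the supremum of all derivatives of order at most $\sigma$.

### Games

Let $T=2$, and let $\rho$ be a smooth probability density supported in $(1,2)$. Let $B$ (idiosyncratic) and $W$ (common) be independent Brownian motions in $\mathbb R^5$. A player chooses a $[-1,1]$-valued control $\alpha$ and has state

$$dX_t=\big(\alpha_t,\ 0,\ \alpha_t\cos X^2_t,\ \cos X^2_t,\ \alpha_t\,t^{-1}\rho(t)X^2_t\big)\,dt+dB_t+dW_t,\qquad X_0=0. \tag{1.1}$$

Superscripts denote coordinates. Given a random flow $\mu$, the player minimizes

$$\mathbb E\Big[\tfrac12\int_0^T|\alpha_t|^2dt-\Gamma(\mu_T)X^1_T\Big]. \tag{1.2}$$

A strong equilibrium is a $W$-adapted flow with $\mu_t=\mathrm{Law}(X_t\mid W)$ for an optimal $X$.

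**Theorem A.** *There is a smooth $\Gamma:\mathcal P(\mathbb R^5)\to[-1,1]$ for which this game has no strong equilibrium.*

The game satisfies Assumption A of [CDL], so it has a weak equilibrium. The players interact only through the terminal cost, and best responses are unique.

### Control

On the torus $\mathbb T^d$, for any $d$, $T$ and constant matrix $\sigma_0$, consider

$$d\nu=\Big[\tfrac12\Delta\nu+\tfrac12\mathrm{tr}(\sigma_0\sigma_0^\top\nabla^2\nu)-\mathrm{div}\big(\nu(b+\gamma)\big)-\lambda\nu+\xi\Big]dt-\mathrm{div}(\nu\,\sigma_0dW). \tag{1.3}$$

Here $b(t,x,\nu)$ is a drift, $\lambda(t,x,\nu)\ge0$ is a killing rate, and $\xi(t,x)\ge0$ is an entry rate. The measure argument ranges over subprobabilities. A *datum* is a tuple $\mathfrak d=(\nu_0,b,\lambda,\xi)$ with $\nu_0>0$ and $\int\nu_0+\iint\xi\le1$.

A *control* is a bounded progressive field $\gamma_t(x)$ on any filtered space, satisfying the usual conditions, on which $W$ is a Brownian motion. The value $V(\mathfrak d)$ is the infimum over all controls of

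$$J=\mathbb E\Big[\int_0^T\Big(\int L(t,x,\gamma_t)\,d\nu_t+F(t,\nu_t)\Big)dt+G(\nu_T)\Big].$$

We fix arbitrary smooth $F$ and $G$. We also fix $L(t,x,a)$ of class $C^\infty$ with $\nabla^2_aL\ge cI$ for some $c>0$ and $\nabla_xL$ bounded, for example $L=|a|^2/2$.

Call $\mathfrak d$ *well posed* if the following hold.

1. There is an optimal control adapted to $W$.
2. Every optimal control, on every filtered space, equals this functional of $W$.
3. It has the form $\gamma_t(x)=g(t,x,\nu_t)$ with $g$ deterministic and measurable.

**Theorem B.** *The well-posed data form a dense $G_\delta$ set, in the $C^\infty$ topology, in each of the following families of smooth data.*

- **(D)** *Classical McKean–Vlasov control: $\lambda=\xi=0$, $\int\nu_0=1$, and $(\nu_0,b)$ varies.*
- **(K)** *Killing: $b$ and $\xi$ are fixed (for example $\xi=0$), and $(\nu_0,\lambda)$ varies.*
- **(E)** *Entry: $b$ and $\lambda$ are fixed, and $(\nu_0,\xi)$ varies.*

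If $b$ and $\lambda$ do not depend on $\nu$, the optimality system of Section 3 is the mean field game system with couplings $\delta F/\delta\nu$ and $\delta G/\delta\nu$. Case (E) therefore gives:

**Corollary.** *Every such potential mean field game system has a strong solution for generic $(\nu_0,\xi)$, with no monotonicity assumption.*

We do not decide whether strong optimal controls can fail to exist for exceptional data, or whether perturbing only $F$ and $G$ would suffice.

Theorem A forces a recursion of Tsirelson's type [Ts] through a smooth equilibrium condition. Theorem B uses two classical ideas: perturbing the data to obtain uniqueness (cf. Mañé [Ma]), and exchanging the tails of two minimizers. Its new ingredients are a maximal inequality for the difference of two adjoints, and a perturbation under which the adjoint is twice as regular as the coefficients.

## 2. Proof of Theorem A

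Let $(\mathcal F_t)$ be the filtration of $W$. Given a $W$-adapted flow $\mu$, put $Y_t=\mathbb E[\Gamma(\mu_T)\mid\mathcal F_t]$. Up to a constant, (1.2) equals $\mathbb E\int(\frac12|\alpha_t|^2-Y_t\alpha_t)dt$. So the unique best response is $\alpha=Y$.

For measurable $y:[0,2]\to[-1,1]$ and a continuous path $\omega$ starting at $0$, let $m[y,\omega]$ be the law of $X_2$ in (1.1) with $\alpha=y$ and $W=\omega$. Let $\mathcal R$ be the set of these laws, with the weak topology. A strong equilibrium gives an $(\mathcal F_t)$-martingale $Y$ with

$$Y_2=\Gamma(m[Y,W]). \tag{2.1}$$

We construct $\Gamma$ so that (2.1) has no solution.

### Step 1. The terminal law records the path

Write $w=\omega^2$, $z=ye^{iw}$ and $z^0=e^{iw}$. We claim that $z$ and $z^0$ are continuous functions of $m=m[y,\omega]\in\mathcal R$, for the weak topology of $L^2(0,2)$.

Let $\bar m$ be the mean of $m$. A Gaussian computation gives, for real $\theta$,

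$$e^{\theta^2}\!\int(x^3-\bar m^3)e^{i\theta(x^2-\bar m^2)}dm=\int_0^2e^{-t/2}\big[(\cosh\theta t-1)\,\mathrm{Re}\,z_t-i\sinh(\theta t)\,\mathrm{Im}\,z_t\big]dt.$$

The right side, as a function of $\theta$, determines the positive even moments of $e^{-t/2}\mathrm{Re}\,z$ and the odd moments of $e^{-t/2}\mathrm{Im}\,z$. Hence it determines $z$. It is a continuous injection of the weakly compact set $\{|z|\le1\}$ into $\mathbb C^{\mathbb R}$, so its inverse is continuous.

The left side is continuous on $\mathcal R$. Indeed, the variances are uniformly bounded on $\mathcal R$, so a weakly convergent sequence has bounded second moments. The same argument with $x^4$ gives $z^0$.

We also have

$$A(m):=\mathrm{Cov}_m(x^2,x^5)=\int\rho(t)y_t\,dt .$$

Under $m\in\mathcal R$ the pair $(x^2,x^5)$ is Gaussian with uniformly bounded covariance. Therefore

$$4A(m)=\log\Big|\int e^{i(x^2-x^5)}dm\Big|^2-\log\Big|\int e^{i(x^2+x^5)}dm\Big|^2,$$

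and both moduli are bounded below on $\mathcal R$. Cutting off the logarithm extends $A$ to a smooth function on $\mathcal P(\mathbb R^5)$.

### Step 2. A smooth cost can enforce a continuous one

**Lemma 1.** *Let $\Psi:\mathcal R\to[-\frac12,\frac12]$ be continuous and depend only on the restrictions of $z,z^0$ to $[0,1]$. There is a smooth $\Gamma$ with $|\Gamma|\le1$ such that every solution of (2.1) satisfies $Y_2=\Psi(m[Y,W])$.*

*Proof.* Every open $U\subset\mathcal P(\mathbb R^5)$ is the positivity set of a nonnegative smooth function $\kappa_U$. To see this, write $U$ as a countable union of positivity sets of nonnegative functions $\psi(\int\varphi_1dm,\dots,\int\varphi_ndm)$ with $\psi,\varphi_i\in C_b^\infty$. Then sum these functions with rapidly decreasing weights.

Choose open sets $U_\pm$ with $U_\pm\cap\mathcal R=\{\pm(\Psi-A)>0\}$. Let $\vartheta\in C_b^\infty(\mathbb R)$ be odd, strictly increasing, and the identity on $[-\frac12,\frac12]$, with $|\vartheta(x)|\le\min(|x|,1)$. Set

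$$\Gamma=\vartheta(A+\kappa_{U_+}-\kappa_{U_-}).$$

On $\mathcal R$, the function $\Gamma-A$ has the same sign (positive, negative or zero) as $\Psi-A$.

Let $Y$ solve (2.1), and evaluate $A$ and $\Psi$ at $m[Y,W]$. Then $(Y_2-A)(A-\Psi)\le0$, with equality only when $Y_2=A=\Psi$. But $\Psi$ is $\mathcal F_1$-measurable and $\mathbb E[Y_2-A\mid\mathcal F_1]=0$. So, by Jensen's inequality,

$$\mathbb E[(Y_2-A)(A-\Psi)]=\int\rho(t)\,\mathbb E|Y_t|^2dt-\mathbb E\Big|\int\rho(t)Y_t\,dt\Big|^2\ge0 .$$

Hence $Y_2=\Psi$ almost surely. ∎

### Step 3. The choice of $\Psi$

Put $t_n=2^{-n}$. For $n\ge1$, cut $[t_n,t_{n-1}]$ into five consecutive equal intervals $I_n^0,\dots,I_n^4$. Write $[f]_n^l$ for the average of $f$ over $I_n^l$, and define

$$R_n=\mathrm{Re}\big([z]_n^0\,\overline{[z^0]_n^0}\big),\qquad S_n=\mathrm{Im}\big([z^0]_n^2\,\overline{[z^0]_n^1}\big),\qquad S_n'=\mathrm{Im}\big([z^0]_n^4\,\overline{[z^0]_n^3}\big).$$

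Let $\mathrm{sat}$ denote projection onto $[-1,1]$. With constants $M_n$ chosen below, set

$$\eta_n=\mathrm{sat}(M_nS_n),\qquad \eta_n'=\mathrm{sat}(M_nS_n'),\qquad \zeta_n=\eta_n\,\mathrm{sat}\big(4^{n+2}R_n+\eta_n'\big),\qquad \Psi=\sum_{n\ge1}4^{-n}\zeta_n .$$

By Step 1, $\Psi$ satisfies the hypotheses of Lemma 1.

Now let $w$ be Brownian. The variable $S_n$ is the average of $\sin(w_t-w_{t'})$ over $I_n^2\times I_n^1$. So $\eta_n$ is an odd function of the increments of $w$ on $I_n^1\cup I_n^2$. Likewise $\eta_n'$ is an odd function of the increments on $I_n^3\cup I_n^4$.

Let $O_n$ be the event that $w$ oscillates by at most $\frac12$ on $[t_n,t_{n-1}]$. On this interval, decompose the increments of $w$ into a bridge and an independent Gaussian slope. Given the bridge, $O_n$ corresponds to an interval of slopes, on which $S_n$ and $S_n'$ are strictly increasing. Thus $S_nS_n'\ne0$ almost surely on $O_n$. Since $\sum\mathbb P(O_n^c)<\infty$, we can choose $M_n$ so large that

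$$G_n=O_n\cap\{|\eta_n|=|\eta_n'|=1\}\qquad\text{satisfies}\qquad\sum_n\mathbb P(G_n^c)<\infty .$$

Let $\Gamma$ be given by Lemma 1.

### Step 4. The contradiction

Suppose $Y$ solves (2.1). Then $Y_2=\sum4^{-n}\zeta_n$. Each $\zeta_n$ is $\mathcal F_{t_{n-1}}$-measurable. It is also centred conditionally on the past at the right end of $I_n^0$, because $\eta_n$ is symmetric and independent of that past and of $\eta_n'$. Hence, on $I_n^0$, the process $Y$ is constant and equal to $\sum_{k>n}4^{-k}\zeta_k$.

It follows that $R_n$ equals this constant times $|[z^0]_n^0|^2$, and the latter factor is at least $\frac34$ on $O_n$. On $G_n\cap\{|\zeta_{n+1}|=1\}$ we get

$$4^{n+2}R_n\,\zeta_{n+1}\ge4\cdot\tfrac23\cdot\tfrac34=2,$$

and therefore

$$\zeta_n=\eta_n\zeta_{n+1}\in\{-1,1\}. \tag{2.2}$$

Whatever the value of $R_n$, one of the two values $\eta_n'=\pm1$ saturates $\mathrm{sat}(4^{n+2}R_n+\eta_n')$. So $\mathbb P(|\zeta_n|=1\mid\mathcal F_{t_n})\ge\frac14$ for large $n$. The probability that $|\zeta_k|<1$ for all $n\le k<n+l$ is then at most $(3/4)^l$. Thus, almost surely, $|\zeta_n|=1$ for infinitely many $n$.

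Let $E_k$ be the event that (2.2) holds for all $n\ge k$. By Borel–Cantelli and downward induction, $\mathbb P(E_k)\to1$.

Let $\mathcal G_n=\sigma(W_t-W_{t_n}:t\ge t_n)$. For $n\ge k$, the product $\eta_k\cdots\eta_n\zeta_{n+1}$ equals $\zeta_k$ on $E_k$. Its conditional expectation given $\mathcal G_n$ is zero, since $\zeta_{n+1}$ is centred and independent of $\mathcal G_n$. Hence

$$\mathbb E\big|\mathbb E[\zeta_k\mid\mathcal G_n]\big|\le2\,\mathbb P(E_k^c).$$

The fields $\mathcal G_n$ increase to $\sigma(W)$, and $\zeta_k$ is a function of $W$. Letting $n\to\infty$ gives $\mathbb P(E_k)\le\mathbb E|\zeta_k|\le2\,\mathbb P(E_k^c)$. This is false for large $k$. ∎

## 3. Preliminaries on the control problem

Put

$$r=d+4,\qquad s=6r,\qquad s_0=2s+2.$$

We write $\|\cdot\|_\sigma$ for the $H^\sigma(\mathbb T^d)$ norm, $\langle j\rangle=(1+|j|^2)^{1/2}$, and $P_t=e^{t\Delta/2}$. In this section the data need only have finite $\|\cdot\|_{(s_0)}$ norm. They range over a small neighbourhood $\mathcal U$ of a given datum in that norm. "Bounded" means bounded by a deterministic constant, uniformly in time and over $\mathcal U$.

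We use the following standard estimates.

- Heat smoothing: $\|P_tf\|_{\sigma+a}\le Ct^{-a/2}\|f\|_\sigma$ for $a\geq0$, and $\|P_tf\|_{C^1}\le Ct^{-1/2}\|f\|_\infty$.
- Moser's estimate: $\|\Phi(\cdot,f)\|_\sigma\le C(\|f\|_\infty)(1+\|f\|_\sigma)$ for $\Phi\in C^\infty$ and $\sigma\ge0$.
- For $k>d/2$, functions in $H^k$ act by multiplication on $H^\sigma$ for $|\sigma|\le k$.

### The state

As in [CDLL, HJ2], we interpret (1.3) by setting $m_t(x)=\nu_t(x+\sigma_0W_t)$ and $\alpha_t(x)=\gamma_t(x+\sigma_0W_t)$. We shift all coefficients and costs in the same way and keep their names. Their bounds in the space and measure variables are unchanged. The state solves the random PDE

$$\partial_tm=\tfrac12\Delta m+\mathcal N(m,\alpha),\qquad \mathcal N(m,\alpha)=-\mathrm{div}\big(m(b(m)+\alpha)\big)-\lambda(m)m+\xi . \tag{3.1}$$

The following facts hold pathwise.

**(S1)** If $|\alpha|\le R$, then (3.1) has a unique solution, by contraction in Duhamel's formula. It has mass at most one. In $C([0,T];L^2)$ it is Lipschitz in the datum and in $\alpha\in L^\infty$. It is bounded in $H^{1/2}$, with $\partial_tm$ bounded in $H^{-2}$, so its paths lie in a fixed compact subset of $C([0,T];L^2)$. Aronson's two-sided Gaussian bounds for bounded lower-order coefficients [Ar] give $0<c_R\le m\le C_R$.

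**(S2)** If $k\ge s$ and $\nu_0,\alpha,b(m),\lambda(m),\xi$ are bounded in $H^k$, then so is $m$. Indeed, Duhamel's formula gains half a derivative at a time.

**(S3)** Let $\alpha$ be bounded in $H^s$ and let $0\le\sigma\le s$. Let $m,\tilde m$ be bounded solutions on $[t_0,t_1]$, where $\tilde m$ has an additional forcing $f$. Then $h=\tilde m-m$ satisfies

$$\sup_{[t_0,t_1]}\|h\|_{-\sigma}\le C\|h_{t_0}\|_{-\sigma}+C\sup_{t\in[t_0,t_1]}\Big\|\int_{t_0}^tP_{t-t'}f_{t'}\,dt'\Big\|_{-\sigma}.$$

Indeed, $b$ and $\lambda$ are Lipschitz from $H^{-s}$ to $L^\infty$. So $\mathcal N(\cdot,\alpha)$ is Lipschitz from $H^{-\sigma}$ to $H^{-\sigma-1}$ on bounded densities, and the singular Gronwall lemma applies.

### The adjoint

Let $\ell(m,\alpha)=\int L(\alpha)m+F(m)$ and $\mathcal H(m,\alpha,u)=\ell(m,\alpha)+\langle\mathcal N(m,\alpha),u\rangle$. The derivative of $\mathcal H$ in $m$ is

$$\phi=L(\alpha)+\alpha\cdot\nabla u+\mathcal Lu+\frac{\delta F}{\delta m},$$

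where

$$\mathcal Lu=b\cdot\nabla u-\lambda u+\int\Big(\frac{\delta b(x)}{\delta m}\cdot\nabla u(x)-\frac{\delta\lambda(x)}{\delta m}\,u(x)\Big)m(x)\,dx .$$

The *adjoint* of a control is the solution of

$$u_t=\mathbb E\Big[P_{T-t}\frac{\delta G}{\delta m}(m_T)+\int_t^TP_{t'-t}\,\phi_{t'}\,dt'\ \Big|\ \mathcal F_t\Big]. \tag{3.2}$$

It exists by contraction among bounded progressive $C^1$-valued processes. Each Fourier coefficient of $u_t+\int_0^t(\frac12\Delta u+\phi)$ is a martingale, and we take its càdlàg version. If $u$ is bounded in $H^\sigma$, it is then càdlàg in $H^{\sigma-1}$.

Suppose $h$ is adapted and bounded in $L^2$, and $\partial_th=\frac12\Delta h+\psi$ with $\psi$ bounded in $H^{-1}$. Integrating by parts in each Fourier mode and summing shows that

$$\langle u_t,h_t\rangle-\int_0^t\big(\langle u,\psi\rangle-\langle\phi,h\rangle\big)dt'\quad\text{is a bounded martingale.} \tag{3.3}$$

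Take $h=\tilde m-m$, where $\tilde m$ is a state for a control $\tilde\alpha$ and a datum with Hamiltonian $\tilde{\mathcal H}$. For stopping times $\tau_1\le\tau_2\le T$ we obtain

$$\mathbb E\Big[\int_{\tau_1}^{\tau_2}\big(\ell(\tilde m,\tilde\alpha)-\ell(m,\alpha)\big)dt+\langle u_{\tau_2},h_{\tau_2}\rangle\Big]=\mathbb E\Big[\langle u_{\tau_1},h_{\tau_1}\rangle+\int_{\tau_1}^{\tau_2}\mathcal E\,dt\Big], \tag{3.4}$$

where $\mathcal E=\tilde{\mathcal H}(\tilde m,\tilde\alpha,u)-\mathcal H(m,\alpha,u)-\langle\phi,h\rangle$.

The terms of $\mathcal H$ involving $\alpha$ are linear in $m$. For $\sigma\in\{0,s\}$ and $u$ bounded in $H^{\sigma+1}$, Taylor's formula gives

$$|\mathcal H(\tilde m,\alpha,u)-\mathcal H(m,\alpha,u)-\langle\phi,h\rangle|\le C\|h\|_{-\sigma}^2,\qquad |G(\tilde m_T)-G(m_T)-\langle u_T,h_T\rangle|\le C\|h_T\|_{-\sigma}^2 . \tag{3.5}$$

### Optimal controls

Let $a^*(t,x,p)$ be the minimizer of $L(t,x,a)+a\cdot p$; it is a $C^\infty$ function. An *optimal pair* consists of two optimal controls on one filtered space with the same $W$. Denoting their states by $m,m'$, put

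$$\mathrm{osc}(\mathfrak d)=\sup_{\text{optimal pairs}}\mathbb E\sup_t\|m_t'-m_t\|_0 .$$

**Proposition 2.**

(a) *Optimal controls exist. Each satisfies $\alpha=a^*(\nabla u)$, $\|u\|_{C^1}\le C$ and $|\alpha|\le R_0$, for fixed constants $C,R_0$.*

(b) *Suppose that, along an optimal state, $\mathcal L:H^{\sigma+1}\to H^\sigma$ is bounded for $0\le\sigma\le k$, where $k$ is an integer. Then $u$ is bounded in $H^{k+1}$ and $\alpha$ in $H^k$. This always applies with $k=s$.*

(c) *The functions $V$ and $\mathrm{osc}$ are upper semicontinuous for $\|\cdot\|_{(s_0)}$.*

*Proof.* Consider controls bounded by $R$, for a convergent sequence of data. Give $\alpha$ the weak topology of $L^2([0,T]\times\mathbb T^d)$. By (S1), the laws of $(W,m,\alpha)$ are tight. Equation (3.1) passes to the limit, and so does the independence of future increments of $W$ from the past. The cost is lower semicontinuous, because $L$ is convex in $a$. In particular, there is a minimizer among controls bounded by $R$.

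Apply (3.4) and (3.5) to this minimizer, with $\tilde\alpha=\alpha+\varepsilon(\alpha'-\alpha)$ and $|\alpha'|\le R$. Letting $\varepsilon\to0$ gives

$$\mathbb E\iint(\nabla_aL(\alpha)+\nabla u)\cdot(\alpha'-\alpha)\,m\ge0 .$$

Since $m>0$, the value $\alpha$ minimizes $L(a)+a\cdot\nabla u$ over $|a|\le R$, almost everywhere. The minimum of $L(t,x,a)+a\cdot p$ over this ball is $R$-Lipschitz in $p$. Uniformly in $R$, it is Lipschitz in $x$ and bounded at $p=0$.

Thus $w=u$ and $w=(u(\cdot+y)-u)/|y|$ solve equations of the form (3.2) with driver $v\cdot\nabla w+f$. Here $v$ is bounded, and $|f|\le C(1+\|u\|_{C^1})$ with $C$ independent of $R$. Apply (3.3) to $w$ and to solutions of $\partial_th=\frac12\Delta h-\mathrm{div}(vh)$ started at time $t$ from bounded probability densities. This yields

$$U(t)\le C+C\int_t^TU(t')\,dt',\qquad U(t):=\sup_{t'\ge t}\operatorname{ess\,sup}\|u_{t'}\|_{C^1}.$$

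So $\|u\|_{C^1}\le C$ independently of $R$. The constraint is therefore inactive once $R$ exceeds some $R_0$, which proves (a).

For (b), suppose $u$ is bounded in $H^{\sigma+1}$ with $\sigma\le k$. Moser's estimate bounds $\phi$ in $H^\sigma$, and (3.2) then bounds $u$ in $H^{\sigma+3/2}$. Iterate from $\sigma=0$.

For (c), $V$ is an infimum of continuous functions of the datum. Apply the compactness argument above to optimal pairs for data $\mathfrak d_n\to\mathfrak d$. Each component of a limit has cost at most $\limsup V(\mathfrak d_n)\le V(\mathfrak d)$, so the limit is an optimal pair. ∎

## 4. A random perturbation

Fix a smooth datum $\mathfrak d$ in one of the three families, and an integer $\bar s\ge s_0$. Sections 4 and 5 produce data with $\mathrm{osc}=0$ arbitrarily close to $\mathfrak d$ in $\|\cdot\|_{(\bar s)}$. After a small change, we may assume that $\inf\lambda>0$ in (K), that $\inf\xi>0$ in (E), and that $\int\nu_0+\iint\xi<1$ in both cases.

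Let $(e_j)_{j\in\mathbb Z^d}$ be the real trigonometric orthonormal basis, where $e_j$ has frequencies $\pm j$ and $-\Delta e_j=|j|^2e_j$. In case (D), omit $j=0$ throughout. Let $\Pi_n$ be the projection onto frequencies of modulus at most $n$. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(y)=1/y$ on $[c_{R_0}/2,\,2C_{R_0}]$.

Put $\delta_n=Tn^{-3r}$. Let $\rho_{n,i}$ be a fixed smooth bump of integral one, rescaled to the interval $((i-1)\delta_n,i\delta_n)$.

The directions of perturbation are indexed by triples $\iota=(n,j,i)$ with

$$n\ge n_0,\qquad 2|j|\le n,\qquad 0\le i<n^{3r}.$$

If $i=0$, direction $\iota$ adds $e_j$ to $\nu_0$. If $i\ge1$, it adds

- $\rho_{n,i}\,\chi(\Pi_n\nu)\,\nabla e_j/|j|^2$ to $b$, in case (D);
- $-\rho_{n,i}\,\chi(\Pi_n\nu)\,e_j$ to $\lambda$, in case (K);
- $\rho_{n,i}\,e_j$ to $\xi$, in case (E).

The factor $\chi(\Pi_n\nu)\approx1/\nu$ makes the first two act almost like the third.

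For $|\theta_\iota|\le2n^{-K}$, let $\mathfrak d_\theta$ be $\mathfrak d$ plus the sum of these directions with coefficients $\theta_\iota$. Write $V(\theta)=V(\mathfrak d_\theta)$. The number of directions at level $n$, and their $\|\cdot\|_{(\bar s)}$ norms, are polynomial in $n$. Fix an integer $K\ge14r$ so large that the series converges absolutely in this norm, and put

$$k=K-4r .$$

For $n_0$ large, every $\mathfrak d_\theta$ satisfies the constraints of the family, lies in $\mathcal U$, and is as close to $\mathfrak d$ as we wish.

Call a control *relevant* if it is optimal for some $\mathfrak d_\theta$, or switches between two such controls at a stopping time. A *relevant state* is the state of a relevant control under any $\mathfrak d_{\theta'}$. By Proposition 2 and (S2), relevant states are bounded in $H^s$, independently of $n_0$. Enlarging $n_0$, we may assume that $\Pi_nm\in[c_{R_0}/2,2C_{R_0}]$ for $n\ge n_0$, for all relevant states and their convex combinations.

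From now on, constants do not depend on $\theta$, $\iota$ or the filtered space.

For $i\ge1$, direction $\iota$ adds to $\mathcal N$ the term

$$Z_\iota(m)=\rho_{n,i}\,D^*\big[E_{j,t}\,q_n(m)\big].$$

Here $(D,E_j)=(\nabla,\nabla e_j/|j|^2)$ in case (D), and $(D,E_j)=(\mathrm{id},e_j)$ otherwise, so that $D^*E_j=e_j$. We set $q_n(m)=m/\Pi_nm$ in (D) and (K), and $q_n=1$ in (E). The subscript $t$ denotes evaluation at $x+\sigma_0W_t$.

**Lemma 3.** *Relevant states are bounded in $H^k$, and adjoints of optimal controls are bounded in $H^{2k+1}$. For such $m,\tilde m,u$ and $i\ge1$,*

$$\|Z_\iota(m)-\rho_{n,i}\,e_{j,t}\|_{-1}\le C\rho_{n,i}\,n^{-k}, \tag{4.1}$$

$$|\langle Z_\iota(m),u\rangle|\le C\rho_{n,i}\,\langle j\rangle^{-2k}, \tag{4.2}$$

$$|\langle Z_\iota(\tilde m)-Z_\iota(m),u\rangle|\le C\rho_{n,i}\,\|\tilde m-m\|_{-k}. \tag{4.3}$$

*Proof.* At each time and each level $n$, at most one of the $\rho_{n,i}$ is nonzero. Hence

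$$\sum_{\iota:\,i\ge1}|\theta_\iota|\,\rho_{n,i}(t)\,n^k\le C\sum_nn^{d+3r-4r}\le C . \tag{4.4}$$

Bernstein's inequality and the chain rule give $\|1/\Pi_nm\|_{C^k}\le Cn^k$. So, along relevant states, the perturbed coefficients are bounded in $C^k$. The perturbed initial density is also bounded in $C^k$.

In case (E), the operator $\mathcal L$ is unchanged. In the other cases, the perturbation adds to $\mathcal Lu$ the sum of the terms $\theta_\iota\rho_{n,i}\,q_n'(m)^*[E\cdot Du]$, where $E=E_{j,t}$. Writing $\Pi=\Pi_n$, we compute

$$q_n'(m)^*f=(1-\Pi)\Big[\frac f{\Pi m}\Big]-\Pi\Big[\frac{f\,(m-\Pi m)}{(\Pi m)^2}\Big]. \tag{4.5}$$

For $0\le\sigma\le k$, this gives $\|q_n'(m)^*[Ew]\|_\sigma\le Cn^k\|w\|_\sigma$. By (4.4) and Proposition 2(b), optimal controls are bounded in $H^k$. By (S2), so are relevant states.

We now use the cancellation in (4.5). Since $E$ has frequencies $\pm j$ with $|j|\le n/2$,

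$$\|(1-\Pi)[Ef]\|_\sigma\le C_\sigma\|f\|_\sigma\qquad(\sigma\ge0). \tag{4.6}$$

Let $\sigma\ge k$. Moser's estimate gives $\|1/\Pi m\|_\sigma\le Cn^{\sigma-k}$. This and (4.6) control the first term of (4.5) with $f=Ew$. The second term is at most $Cn^\sigma\|w\|_\infty\|m-\Pi m\|_0$, and $\|m-\Pi m\|_0\le Cn^{-k}$. Therefore

$$\|q_n'(m)^*[Ew]\|_\sigma\le Cn^{\sigma-k}\|w\|_\sigma\qquad(k\le\sigma\le2k). \tag{4.7}$$

By (4.4), Proposition 2(b) applies up to order $2k$. So $u$ is bounded in $H^{2k+1}$.

Estimate (4.1) follows from $\|q_n(m)-1\|_0\le Cn^{-k}$. For (4.2), we have $|\langle e_{j,t},u\rangle|\le C\langle j\rangle^{-2k}$. In cases (D) and (K) the remaining term is, by (4.6) with $\sigma=k$,

$$\langle q_n(m)-1,E\cdot Du\rangle=\Big\langle(1-\Pi)m,\ (1-\Pi)\Big[\frac{E\cdot Du}{\Pi m}\Big]\Big\rangle=O(n^{-2k}).$$

Finally, (4.3) follows from (4.7) with $\sigma=k$, applied along the segment from $m$ to $\tilde m$. ∎

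Now take the $\theta_\iota$ independent and uniform on $[-n^{-K},n^{-K}]$. Write $\mathbf E$ for expectation in $\theta$.

## 5. Optimal trajectories do not bifurcate

Consider an optimal pair $(m,\alpha,u)$, $(m',\alpha',u')$ for $\mathfrak d_\theta$. Put $\hat m=m'-m$ and $\hat u=u'-u$. For $|\eta|\le n^{-K}$, let $m+h$ be the state of the control $\alpha$ under the parameter $\theta+\eta1_\iota$.

**Lemma 4 (exchange inequality).** *There is a constant $C_*$ for which*

$$\mathcal D_\iota(\theta,\eta):=2V(\theta)-V(\theta+\eta1_\iota)-V(\theta-\eta1_\iota)+C_*\eta^2\langle j\rangle^{-s}$$

*has the following properties. For every optimal pair and every stopping time $\tau$ with values in $[i\delta_n,T)\cup\{\infty\}$,*

$$\mathbb E\Big[1_{\{\tau<\infty\}}\big(\langle\hat u_\tau,\hat m_\tau-h_\tau\rangle-C_*\|\hat m_\tau\|_0^2\big)\Big]\le\mathcal D_\iota(\theta,\eta). \tag{5.1}$$

*In particular $\mathcal D_\iota\ge0$. Moreover,*

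$$\mathbf E\,\mathcal D_\iota(\theta,\eta)\le C\eta^2\big(\langle j\rangle^{-s}+n^K\langle j\rangle^{-2k}\big). \tag{5.2}$$

*Proof.* By (S3) and (4.1),

$$\|h\|_{-\sigma}\le C|\eta|\langle j\rangle^{-\sigma}\qquad(1\le\sigma\le s). \tag{5.3}$$

Put $Q=\mathbb E\int_0^T\langle Z_\iota(m),u\rangle dt$ if $i\ge1$, and $Q=\mathbb E\langle e_j,u_0\rangle$ if $i=0$. By Lemma 3, $|Q|\le C\langle j\rangle^{-2k}$.

We use two competitors. Under $\theta+\eta1_\iota$, apply $\alpha$ before $\tau$ and $\alpha'$ afterwards. Under $\theta$, apply $\alpha'$ before $\tau$ and $\alpha$ afterwards. Their total cost is at least $V(\theta+\eta1_\iota)+V(\theta)$. After $\tau$, the two sets of coefficients agree.

Subtract $J(\alpha)+J(\alpha')=2V(\theta)$ from the total cost. The difference splits into three parts, each comparing two states driven by the same control. We compute them with (3.4), (3.5), (S3), (4.3) and (5.3). Write $\mathbb E'$ for expectation restricted to $\{\tau<\infty\}$.

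1. Compare the first competitor with $m$ before $\tau$, including the terminal cost if $\tau=\infty$. This contributes
$$\eta Q-\mathbb E'\langle u_\tau,h_\tau\rangle+O(\eta^2\langle j\rangle^{-s}).$$
2. Compare the first competitor with $m'$ after $\tau$. This contributes
$$\mathbb E'\big[\langle u_\tau',h_\tau-\hat m_\tau\rangle+O(\|h_\tau-\hat m_\tau\|_{-s}^2)\big].$$
3. Compare the second competitor with $m$ after $\tau$. This contributes
$$\mathbb E'\big[\langle u_\tau,\hat m_\tau\rangle+O(\|\hat m_\tau\|_{-s}^2)\big].$$

Adding the three parts gives

$$V(\theta+\eta1_\iota)-V(\theta)\le\eta Q+\mathbb E'\big[\langle\hat u_\tau,h_\tau-\hat m_\tau\rangle+C\|\hat m_\tau\|_0^2\big]+C\eta^2\langle j\rangle^{-s}. \tag{5.4}$$

Adding the same inequality for $-\eta$ and $\tau=\infty$ proves (5.1).

Inequality (5.4) with $\tau=\infty$ holds for any two values of $\theta_\iota$ in $[-2n^{-K},2n^{-K}]$. Subdividing shows that $V$ is Lipschitz in $\theta_\iota$, with constant $C\langle j\rangle^{-2k}$. For any Lipschitz function $f$ on $[-2a,2a]$ and $|\eta|\le a$, telescoping gives

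$$\Big|\frac1{2a}\int_{-a}^a\big(2f(x)-f(x+\eta)-f(x-\eta)\big)dx\Big|\le\frac{\eta^2\,\mathrm{Lip}(f)}a .$$

With $a=n^{-K}$, this proves (5.2). ∎

**Proposition 5.** *For almost every $\theta$, we have $\mathrm{osc}(\mathfrak d_\theta)=0$.*

*Proof.* **The good parameters.** For an integer $N\ge n_0$, put $n_j=N+\lceil2|j|\rceil$ and

$$S_{N,\varepsilon}(\theta)=\varepsilon^{-2}\sum_{j:\ \varepsilon n_j^r\le n_j^{-K}}\ \ \sum_{0\le i<n_j^{3r}}\mathcal D_{(n_j,j,i)}(\theta,\varepsilon n_j^r).$$

Since $s=6r$ and $2k-K\ge6r$, estimate (5.2) gives

$$\mathbf E\,S_{N,\varepsilon}\le C_N\sum_j\langle j\rangle^{5r-6r}<\infty,$$

uniformly in $\varepsilon$. Let $\varepsilon\to0$ along the reciprocals of the integers. By Fatou's lemma, almost every $\theta$ satisfies

$$\liminf_{\varepsilon\to0}S_{N,\varepsilon}(\theta)<\infty\quad\text{for every }N. \tag{5.5}$$

This condition involves only $V$. Fix such a $\theta$ and any optimal pair. In case (D), subtract from $\hat u$ its spatial mean. This does not affect (5.1), since $\hat m$ and $h$ then have mean zero.

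**The response to one direction.** Fix $\Lambda\ge1$. Let $T_\Lambda$ be the first time at which the $\frac13$-Hölder seminorm of $W$ exceeds $\Lambda$, with $T_\Lambda=\infty$ if this does not happen on $[0,T]$. We claim that

$$\|h_t-\eta\,e_{j,t}\|_{-3}\le C\Lambda|\eta|\,n^{-r}\qquad\text{if } i\delta_n\le t<(i+1)\delta_n\text{ and }t<T_\Lambda . \tag{5.6}$$

If $i\ge1$, then $h$ vanishes until time $(i-1)\delta_n$. By (5.3) with $\sigma=1$, the quantity $\partial_th-\eta Z_\iota(m+h)$ is $O(|\eta|)$ in $H^{-3}$. Integrate this over a time interval of length at most $2\delta_n$. Then use (4.1) and

$$\|e_{j,t}-e_{j,t'}\|_{-1}\le C|W_t-W_{t'}|\le C\Lambda\delta_n^{1/3}.$$

The case $i=0$ is the same, starting from $h_0=\eta e_j$.

**A maximal inequality.** Define

$$\Theta_t=\max_jn_j^r\,|\langle\hat u_t,e_{j,t}\rangle| .$$

By Lemma 3, the maximum is attained and $\Theta$ is càdlàg. Since $r=d+4$, Parseval's identity gives

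$$\|\hat u_t\|_3\le C\,\Theta_t/N . \tag{5.7}$$

Let $T^\varepsilon$ be the first time at which $\|\hat m_t\|_0\ge\varepsilon$. For $M>0$, let $\tau^\varepsilon=\inf\{t:\Theta_t>M\varepsilon\}$ if this time is less than $T^\varepsilon\wedge T_\Lambda\wedge T$, and $\tau^\varepsilon=\infty$ otherwise. We claim that, for $N$ large depending on $\Lambda$ and for $M$ large depending on $N$,

$$\mathbb P(\tau^\varepsilon<\infty)\le\frac4M\,S_{N,\varepsilon}(\theta). \tag{5.8}$$

Write $\tau=\tau^\varepsilon$. Partition $\{\tau<\infty\}$ into $\mathcal F_\tau$-measurable cells according to:

- the first index $j$, in a fixed enumeration, attaining the maximum $\Theta_\tau$;
- the integer $i=\lfloor\tau/\delta_{n_j}\rfloor$;
- the sign of $\langle\hat u_\tau,e_{j,\tau}\rangle$.

On a cell of positive probability, Lemma 3 gives $M\varepsilon\le\Theta_\tau\le C_Nn_j^{r-2k}$. If $M\ge C_N$, it follows that $\varepsilon n_j^r\le n_j^{2r-2k}\le n_j^{-K}$.

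We may therefore apply Lemma 4 with $\iota=(n_j,j,i)$ and with $\tau$ set to $\infty$ off the cell. Take $\eta=\pm\varepsilon n_j^r$, with the sign chosen so that $-\eta\langle\hat u_\tau,e_{j,\tau}\rangle=\varepsilon\Theta_\tau$. By (5.6), (5.7) and $\|\hat m_\tau\|_0\le\varepsilon$, the integrand in (5.1) is, on the cell, at least

$$\varepsilon\Theta_\tau\Big(1-\frac{C\Lambda}N\Big)-C_*\varepsilon^2\ \ge\ \tfrac12M\varepsilon^2,$$

provided $N\ge4C\Lambda$ and $M\ge4C_*$. Summing over the cells proves (5.8).

**Conclusion.** Let $\beta=\inf\{t:\hat m_t\ne0\}$. On $\{\beta<T\}$ we have $T^\varepsilon\downarrow\beta$ as $\varepsilon\to0$.

The state $m'$ solves (3.1) with control $\alpha$ and forcing $-\mathrm{div}(m'(\alpha'-\alpha))$. The $H^{-1}$ norm of this forcing is at most $C\|\nabla\hat u\|_0\le C\Theta$. If $T^\varepsilon\le T$, $T_\Lambda=\infty$ and $\tau^\varepsilon=\infty$, then (S3) with $\sigma=0$ gives

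$$\varepsilon=\|\hat m_{T^\varepsilon}\|_0\le C\sqrt{T^\varepsilon-\beta}\;M\varepsilon .$$

This is impossible for small $\varepsilon$. So, on $\{\beta<T,\ T_\Lambda=\infty\}$, we have $\tau^\varepsilon<\infty$ for all small $\varepsilon$. Fatou's lemma and (5.8) yield

$$\mathbb P(\beta<T,\ T_\Lambda=\infty)\le\frac4M\liminf_{\varepsilon\to0}S_{N,\varepsilon}(\theta).$$

Let $M\to\infty$, using (5.5), and then let $\Lambda\to\infty$. We obtain $m=m'$. ∎

## 6. Proof of Theorem B

Each family is an open subset of a closed subset of a Fréchet space, hence a Baire space. By Proposition 2(c), the set $\{\mathrm{osc}<1/l\}$ is open for each integer $l\ge1$.

This set is also dense. Proposition 5 gives $\mathfrak d_\theta$ with $\mathrm{osc}=0$, as close to $\mathfrak d$ as we wish in any prescribed norm $\|\cdot\|_{(\bar s)}$. The finite partial sums defining $\mathfrak d_\theta$ are smooth members of the family, and they converge to it in that norm. By Proposition 2(c), they eventually satisfy $\mathrm{osc}<1/l$.

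Thus $\{\mathrm{osc}=0\}$ is a dense $G_\delta$. Well-posed data clearly belong to it. It remains to prove the converse.

**Uniqueness and adaptedness.** Suppose $\mathrm{osc}(\mathfrak d)=0$. For any optimal pair we have $m=m'$, so $\mathrm{div}(m(\alpha'-\alpha))=0$. Testing against $u'-u$, and using $\nabla u=-\nabla_aL(\alpha)$, gives

$$\int m\,(\alpha'-\alpha)\cdot\big(\nabla_aL(\alpha')-\nabla_aL(\alpha)\big)=0 .$$

Hence $\alpha=\alpha'$.

Now use the Yamada–Watanabe argument [Ku]. Couple any two optimal controls so that they are conditionally independent given $W$. Then $W$ remains a Brownian motion in their joint filtration, so they form an optimal pair and coincide. Both are therefore the same function of $W$. This function is adapted, because the control up to time $t$ is conditionally independent of the future of $W$ given its past.

**Feedback form.** Take the right-continuous version of $\gamma$ supplied by Proposition 2, and fix $t<T$. Call $(W,\gamma)$ on $[0,t)$ the past, and $(W-W_t,\gamma)$ on $[t,T]$ the future.

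Recouple the past and the future so that they are conditionally independent given $\nu_t$, keeping their joint laws with $\nu_t$. Increments of $W$ remain independent of everything before them, so this defines a control. It has the same cost, because the state after $t$ is determined by $\nu_t$ and the future.

By uniqueness, the recoupled control has the original law. So the original past and future are conditionally independent given $\nu_t$. The field $\gamma_t$ is a function of the future. Being adapted to $W$, it is also almost surely a function of the past. Hence it is a function of $\nu_t$. Conditioning on $(t,\nu_t)$ under $dt\otimes\mathbb P$ gives a jointly measurable $g$. ∎
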